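\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mH}{\mathcal H}
\newcommand{\mP}{\mathcal P}
\newcommand{\mV}{\mathcal V}
\newcommand{\bC}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{When charged sectors have conjugates:\\ a sharp criterion from covariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ciolli, Ruzzi and Vasselli proved that a covariant 1-cocycle $X$ over a suitable simply connected poset has a conjugate if it admits a standard left inverse. We show that no left inverse need be assumed. If $X^{\otimes n}$ has fewer than $n!$ linearly independent self-intertwiners for a single $n$, then $X$ has a covariant conjugate and dimension at most $n-1$. One linear relation among the $n!$ exchange operators is already enough, and so is finiteness of the index in one region. Each of these conditions is also necessary. The result holds for a wider class of posets, which includes multiply connected spacetimes and the circle, where statistics is braided. A model shows that both $n!$ and $n-1$ are optimal, and that irreducible cocycles without any left inverse exist.

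\medskip\noindent
{\bf Mathematics Subject Classification.} 81T05, 81T20, 46L37\\
{\bf Keywords.} Superselection sectors, net cohomology, conjugates, statistics.
\end{abstract}

\section{Introduction}

In the analysis of Doplicher, Haag and Roberts, the road from a charge to its anticharge passes through a \emph{left inverse} \cite{DHR71,DHR74}. This is obtained as a weak limit, by sending the charge to spacelike infinity. Its value on the statistics operator classifies the statistics, and an irreducible charge has a conjugate when this value is not zero. The same scheme applies to spacelike cones \cite{BF82} and to braid statistics \cite{FRS89,FRS92}. It also underlies Longo's relation between statistics and the Jones index \cite{Lon89,GL96}. For diamonds in curved spacetimes it has been carried out within Roberts' net cohomology \cite{Rob90}, using the geometry of these regions \cite{GLRV01,Ruz05,BR09,DRV20}.

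\medskip

Ciolli, Ruzzi and Vasselli \cite{CRV24} replaced the geometry by seven axioms \textbf{K1}--\textbf{K7} on an abstract poset, in order to cover also the hypercones of \cite{BR14}. Their main theorem says that covariant 1-cocycles with finite statistics have conjugates. There, finite statistics \emph{means} that a standard left inverse exists, and left inverses are not constructed for general cocycles. So the theorem does not apply to a charge of which we only know that some Young diagram is absent from its statistics, or that its local index is finite.

\medskip

Subsequent work has enlarged the framework. Covariant cocycles over multiply connected posets are related to localized representations in \cite{CRV26}, and tensor products and braidings over abstract families of regions are constructed in \cite{BBC24,BCS26}. On the categorical side, Etingof and Penneys \cite{EP24} proved that an indecomposable object $X$ of a Cauchy complete braided category with finite dimensional arrow spaces and scalar unit is rigid if $\dim (X^n,X^n)<n!$ for some $n$, \emph{provided that the unit is a direct summand of some $Y\otimes X$}. Here $X^n:=X^{\otimes n}$. In physical terms, a charge neutralizing $X$ must be known to exist. In an abstract category this proviso cannot be dropped, as the polynomial representations of a unitary group show.

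\medskip

We improve the theorem of \cite{CRV24} in two respects.

\emph{First}, we assume neither a left inverse nor a neutralizing charge. Theorem \ref{main} states that, for a covariant 1-cocycle $X$, not necessarily irreducible,
\[
X \text{ has a conjugate}\quad\Longleftrightarrow\quad \dim(X^n,X^n)<n!\ \text{ for some } n ,
\]
and that the dimension of $X$ is then at most $n-1$. These conditions are also equivalent to finite statistics, to finiteness of the index in a single region, and to linear dependence of the $n!$ exchange operators for some $n$.

\emph{Secondly}, we weaken the hypotheses on the poset. We drop \textbf{K1} and \textbf{K3}, and replace \textbf{K4} and simple connectedness \textbf{K7} by one weaker condition. The theorem then applies to every covariant cocycle over the posets of \cite{CRV24} and \cite{CRV26}. Over more general posets, such as the intervals of the circle, it applies to the cocycles whose holonomy is localized. In particular it applies to representations of M\"obius covariant nets, with no need of strong additivity or the split property.

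\medskip

The paper is organized as follows. In \S\ref{obs} we state our assumptions. In \S\ref{coh} we construct the tensor product and the statistics operator in this generality, and prove the theorem in three steps. A linear relation among the exchange operators yields a partial trace on the local algebras, which in general is not positive. Relative Haag duality then forces the phase in its polar decomposition to be an intertwiner. The positive part finally gives the conjugate. In \S\ref{model} we construct a net satisfying all the hypotheses of \cite{CRV24} for which both bounds are optimal. It has an irreducible cocycle with no left inverse, so the classical route is really unavailable under those hypotheses. Some remaining questions are collected in \S\ref{concl}.

\section{The observable net}
\label{obs}

\subsection{The set of indices}

Let $(K,\subseteq)$ be a poset with a symmetric, irreflexive relation $\perp$ such that $o'\subseteq o\perp a$ implies $o'\perp a$. Put $o^\perp:=\{a\in K: a\perp o\}$. A group $\mP$, possibly trivial, acts on $K$ preserving $\subseteq$ and $\perp$.

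We use simplices, paths and homotopy $\sim$ as in \cite[\S2.1]{CRV24}. Thus a 1-simplex $b:o\to a$ consists of faces $\partial_1b=o$, $\partial_0b=a$ and a support $|b|\supseteq o,a$. The path $q*p$ is $p$ followed by $q$, and $\bar p$ is the reverse of $p$. A path \emph{lies in} $e^\perp$ if all its supports belong to $e^\perp$. We assume:
\begin{itemize}
\item[\textbf{P1}] $K$ is non-empty and pathwise connected. Each $e^\perp$ is non-empty, and any two of its elements are joined by a path lying in $e^\perp$.
\item[\textbf{P2}] There is a set of paths with causally disjoint endpoints, called \emph{exits}, which is stable under homotopy and under $\mP$ and has the following properties.
\begin{itemize}
\item[(i)] If $p:o\to e$ is an exit, so are the composites $q*p$ with $q$ lying in $o^\perp$, and $p*q$ with $q$ lying in $e^\perp$.
\item[(ii)] If $p,p'$ are exits starting from $o$, then $p'\sim q*p$ for some $q$ lying in $o^\perp$.
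\item[(iii)] If $o\perp e$, some exit starting from $o$ lies in $e^\perp$.
\end{itemize}
\end{itemize}
We fix such a set of exits. By \textbf{P1}, (i) and (iii), there is an exit $o\to e$ whenever $o\perp e$.

\subsection{Assumptions on the net}
\label{net}

Let $\mA_K:o\mapsto\mA(o)\subseteq\mB(\mH)$ be an isotonous and causal net of von Neumann algebras, covariant under a unitarily implemented action $\alpha$ of $\mP$. Let $\mA(K)''$ be generated by all the $\mA(a)$, and let $\mA(e^\perp)$ be the von Neumann algebra generated by those with $a\perp e$. We assume
\begin{itemize}
\item \emph{relative Haag duality}: $\mA(o)=\mA(K)''\cap\mA(o^\perp)'$;
\item the \emph{Borchers property}: for each $a$ there is $o\subseteq a$ such that every non-zero projection of $\mA(o)$ equals $vv^*$ for some isometry $v\in\mA(a)$.
\end{itemize}
This form of the Borchers property follows from that of \cite{CRV24} together with \textbf{K1}. We shall use the two consequences
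\begin{equation}\label{cap}
\mA(o)=\bigcap_{e\perp o}\mA(e^\perp),\qquad \bigcap_{o\in K}\mA(o)=\bC1 .
\end{equation}
The first follows from causality and duality. For the second, a non-zero projection $f$ in the intersection commutes with every local algebra. Writing $f=vv^*$ with $v$ a local isometry gives $f=v^*fv=1$. In particular $\mA(K)''$ is automatically a factor.

\subsection{Examples of sets of indices}
\label{examples}

\begin{enumerate}
\item \emph{Higher dimensions.} Assume \textbf{P1} and
\begin{itemize}
\item[$(*)$] $o^\perp\cap e^\perp\neq\emptyset$ whenever $o\perp e$, and every path with endpoints in a causal complement is homotopic to a path lying in it.
\end{itemize}
Then \textbf{P2} holds, all paths with causally disjoint endpoints being exits: for (ii), deform $p'*\bar p$ into $o^\perp$. Both \textbf{P1} and $(*)$ follow from \textbf{K1}--\textbf{K7}. They also follow from the properties 1--10 of \cite[\S2]{CRV26}, which allow the diamonds of multiply connected spacetimes.

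\item \emph{The circle.} Let $K$ consist of the non-empty, non-dense open intervals of $S^1$, with $\perp$ meaning that the closures are disjoint. Once a lift $\tilde o\subset\mathbb R$ of $o$ is chosen, a path starting from $o$ lifts to $\mathbb R$, and the endpoint of the lift determines its homotopy class. Call the path an exit if this endpoint lies strictly between $\tilde o$ and $\tilde o+2\pi$. Then \textbf{P1} and \textbf{P2} hold, while $(*)$ fails.
\end{enumerate}

\section{Covariant cohomology and charge conjugation}
\label{coh}

The first three subsections adapt constructions of \cite{Rob90,CRV24} to our posets. The remaining ones contain the proof of the criterion.

\subsection{Covariant 1-cocycles and their morphisms}

Following \cite{CRV24}, a \emph{covariant 1-cocycle} is a field of unitaries $X_b(\lambda)\in\mA(|b|)$, $\lambda\in\mP$, such that for every 2-simplex $c$
\begin{equation}\label{coc}
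X_{\partial_1c}(\mu\lambda)=\alpha_\lambda^{-1}\big(X_{\lambda\partial_0c}(\mu)\big)\,X_{\partial_2c}(\lambda).
\end{equation}
An \emph{intertwiner} $t\in(X,Y)$ is a field $t_o\in\mA(o)$ with $\alpha_\lambda^{-1}(t_{\lambda a})X_b(\lambda)=Y_b(\lambda)t_o$ for all $b:o\to a$. This defines the $\mathrm C^*$-category $Z^1_c(\mA_K)$. By \eqref{cap}, the constant cocycle $I=1$ satisfies $(I,I)=\bC$.

The values $X_b$ at the identity of $\mP$ extend multiplicatively to unitaries $X_p$, which depend only on the homotopy class of the path $p$. Let $X_o(\lambda)\in\mA(o)$ be the value on the 1-simplex whose faces and support equal $o$. Evaluating \eqref{coc} on degenerate 2-simplices gives, for $b,p:o\to a$,
\begin{equation}\label{couple}
X_b(\lambda)=X_a(\lambda)X_b,\qquad \alpha_\lambda^{-1}(X_{\lambda p})=X_a(\lambda)X_pX_o(\lambda)^* ;
\end{equation}
see \cite[\S2.1]{CRV26}. The map $t\mapsto t_a$ identifies $(X,X)$ with a von Neumann subalgebra of $\mA(a)$. If $o\subseteq a$, then $t_o$ and $t_a$ are unitarily equivalent in $\mA(a)$. So the Borchers property gives, for every non-zero projection $f\in(X,X)$ and every $a$,
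\begin{equation}\label{full}
f_a=vv^*\quad\text{for some isometry } v\in\mA(a).
\end{equation}

Given $o\perp e$, take an exit $p:o\to e$ and define
\begin{equation}\label{rho}
\rho_o^e(x):=X_p^*\,x\,X_p,\qquad x\in\mA(e^\perp).
\end{equation}

\begin{lem}\label{morph}
The following assertions hold.
\begin{itemize}
\item[(i)] $\rho_o^e$ is a normal, injective endomorphism of $\mA(e^\perp)$, independent of $p$. If $o\subseteq a$, its restriction $\rho_o$ to $\mA(a)$ is the same for all $e\perp a$ and maps $\mA(a)$ into itself.
\item[(ii)] If $b:o\to a$ lies in $e^\perp$, then $\ad X_b(\lambda)\circ\rho_o^e=\alpha_\lambda^{-1}\circ\rho_{\lambda a}^{\lambda e}\circ\alpha_\lambda$.
\item[(iii)] If $t\in(X,Y)$ and $\gamma$ is defined by $Y$, then $t_o\rho_o^e(x)=\gamma_o^e(x)t_o$.
\end{itemize}
\end{lem}
\begin{proof}
$(i)$ By \textbf{P2}(ii) and causality, $\ad X_{p'}^*$ has the same restriction $\rho_a$ to $\mA(a)$ for all exits $p'$ starting from $a$. By \textbf{P2}(iii) and \eqref{cap}, $\rho_a(\mA(a))\subseteq\mA(a)$. Let $a\perp e$ and let $q:o\to a$ lie in $e^\perp$. Then $p*\bar q$ is an exit, so $\rho_o^e=\ad X_q^*\circ\rho_a$ on $\mA(a)$. This proves the claims, since for $o\subseteq a$ we may take for $q$ the 1-simplex with support $a$.

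$(ii)$ The path $\lambda(p*\bar b)$ is an exit, and $\alpha_\lambda^{-1}(X_{\lambda(p*\bar b)})=X_e(\lambda)X_pX_b(\lambda)^*$ by \eqref{couple}. The factor $X_e(\lambda)$ commutes with $\mA(e^\perp)$.

$(iii)$ We have $Y_pt_o=t_eX_p$, and $t_e$ commutes with $\mA(e^\perp)$.
\end{proof}

\subsection{Tensor structure}

For cocycles $X,Y$ and arrows $t,t'$ with respective sources $X,Y$, set
\[
(X\otimes Y)_b(\lambda):=X_b(\lambda)\,\rho_{\partial_1b}(Y_b(\lambda)),\qquad (t\otimes t')_o:=t_o\,\rho_o(t'_o).
\]
Under \textbf{K1}--\textbf{K7} this is the product of \cite{CRV24}.

\begin{prop}\label{tensor}
$Z^1_c(\mA_K)$ is a strict tensor $\mathrm C^*$-category, and the morphisms defined by $X\otimes Y$ are $\rho_o^e\gamma_o^e$.
\end{prop}
\begin{proof}
Let $c$ be a 2-simplex with $\partial_2c:o\to a$. By Lemma \ref{morph}$(ii)$,
\begin{equation}\label{prod}
\alpha_\lambda^{-1}\big((X\otimes Y)_{\lambda\partial_0c}(\mu)\big)(X\otimes Y)_{\partial_2c}(\lambda)
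=X_{\partial_1c}(\mu\lambda)\,\rho_o\big(\alpha_\lambda^{-1}(Y_{\lambda\partial_0c}(\mu))\,Y_{\partial_2c}(\lambda)\big).
\end{equation}
This holds for any field $Y_b(\lambda)\in\mA(|b|)$, and shows that $X\otimes Y$ is a cocycle when $Y$ is. Parts $(ii)$ and $(iii)$ of the lemma show in the same way that $t\otimes t'$ is an intertwiner and that $\otimes$ is a $*$-bifunctor.

If $q$ starts from $o$ and lies in $e^\perp$, then $(X\otimes Y)_q=X_q\rho_o^e(Y_q)$. Taking for $q$ an exit, we find for $x\in\mA(o)$
\[
(X\otimes Y)_q^*\,x\,(X\otimes Y)_q=\rho_o^e(Y_q^*xY_q)=\rho_o\gamma_o(x).
\]
By Lemma \ref{morph}$(ii)$ this identifies the morphisms of $X\otimes Y$ on every $\mA(a)$ with $a\perp e$, hence on $\mA(e^\perp)$. Associativity follows.
\end{proof}

\subsection{Statistics operators}

\begin{defn}
A cocycle $X$ has \textbf{localized holonomy} if $X_\ell\in\mA(o)$ for every loop $\ell:o\to o$.
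\end{defn}

This is the localization of the fundamental group of \cite{BR09}. By \textbf{P1} and duality, it amounts to saying that $X_p$ commutes with $\mA(a)$ whenever both endpoints of $p$ belong to $a^\perp$. \emph{Under $(*)$, and so under the hypotheses of \cite{CRV24}, every cocycle has localized holonomy.}

From now on $X$ has localized holonomy. Then any path $p:o\to e$ may be used in \eqref{rho}. Moreover $\rho_o$ is defined on every local algebra $\mA(a)$, as $\ad X_p^*$ with $p$ any path from $o$ to an element of $a^\perp$. It is the identity there if $a\perp o$, and it satisfies $\ad X_q\circ\rho_o=\rho_{o'}$ for $q:o\to o'$. Hence, for $p=b_n*\cdots*b_1$ starting from $o$,
\[
(X\otimes X)_p=X_p\,\rho_o(X_{b_n})\cdots\rho_o(X_{b_1}).
\]
By \textbf{P2}(ii), the unitary
\begin{equation}\label{eps}
\eps_o:=(X_p^*)^2\,(X\otimes X)_p
\end{equation}
is therefore the same for all exits $p$ starting from $o$. Suppose that the exit $q:o\to c$ lies in $e^\perp$. With $V:=X_q$ and $\rho:=\rho_o^e$ we have
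\begin{equation}\label{rules}
\rho(V)=V\eps_o,\qquad xV=V\rho(x)\quad(x\in\mA(o)),\qquad \rho(y)=y\quad(y\in\mA(c)).
\end{equation}
So $\eps_o=V^*\rho(V)$ is the usual statistics operator. It belongs to $\mA(o)$ by \textbf{P2}(iii) and \eqref{cap}.

When $o$ is fixed we identify an intertwiner $t$ with $t_o$, so that $1_X\otimes t$ becomes $\rho(t)$. We put
\[
\beta_j:=\rho^{j-1}(\eps_o),\qquad w_0:=1,\qquad w_k:=\beta_1\beta_2\cdots\beta_k .
\]

\begin{lem}\label{stat}
The field $\eps$ belongs to $(X^2,X^2)$, and
\begin{equation}\label{nat}
\rho(t)\,w_n=w_n\,t,\qquad t\in(X^n,X^n).
\end{equation}
If $p:o\to e$ is an exit and $U:=X_p$, then $U\eps_oU^*=U^*\eps_eU$.
\end{lem}
\begin{proof}
Let $b:o\to a$, $W:=X_b(\lambda)$ and $e\perp|b|$. Take an exit $|b|\to c$ lying in $e^\perp$, and precede it by the 1-simplex $o\to|b|$ with support $|b|$. This gives an exit $q:o\to c$, and $q*\bar b$ is an exit too. By \eqref{couple}, $V':=\alpha_\lambda^{-1}(X_{\lambda(q*\bar b)})=X_c(\lambda)VW^*$. Since $X_c(\lambda)$ commutes with $W$ and is fixed by $\rho$, and $V^*W=\rho(W)V^*$, Lemma \ref{morph}$(ii)$ gives
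\begin{equation}\label{epscov}
\alpha_\lambda^{-1}(\eps_{\lambda a})=V'^*\,W\rho(V')W^*=W\rho(W)\,\eps_o\,\rho(W)^*W^* .
\end{equation}
This is the first claim. Next, $t\in(X^n,X^n)$ commutes with $\rho^n(V)=Vw_n$, and $tV=V\rho(t)$. This gives \eqref{nat}. Finally $(X\otimes X)_p=U^2\eps_o$ intertwines $\eps_o$ and $\eps_e$, so $\eps_eU^2=U^2\eps_o$.
\end{proof}

Since $\eps_o$ commutes with the range of $\rho^2$, the case $t=\eps$ of \eqref{nat} shows that the $\beta_j$ satisfy the braid relations. For a permutation $s\in S_n$, define $\eps(s)\in(X^n,X^n)$ by substituting $\beta_j$ for the transposition $(j,j+1)$ in a reduced word for $s$.

\begin{defn}
$X$ satisfies an \textbf{exchange identity of degree $n$} if the $n!$ operators $\eps(s)$, $s\in S_n$, are linearly dependent.
\end{defn}

Under $(*)$ the statistics is a permutation statistics. Indeed, take $o,c,e$ mutually disjoint, and transporters $V$ along a path $o\to c$ in $e^\perp$ and $U$ along a path $o\to e$ in $c^\perp$. Then $\eps_o$ equals both $V^*U^*VU$ and $U^*V^*UV$, so $\eps=\eps^*$. In this case an exchange identity says that some Young diagram does not occur in the representation $s\mapsto\eps(s)$.

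\subsection{The trace defined by an exchange identity}

Up to and including Proposition \ref{conj}, we assume that $X$ satisfies an exchange identity, and $n$ denotes its least possible degree.

Fix $o$ and write $\rho=\rho_o$, $\eps=\eps_o$. Decomposing $S_n$ into cosets of the stabilizer of $1$, we see that the $\eps(s)$, $s\in S_n$, are the operators $\rho(\eps(s'))w_k$ with $s'\in S_{n-1}$ and $0\le k<n$. The identity thus reads
\begin{equation}\label{rel}
\sum_{k=0}^{n-1}\rho(y_k)\,w_k=0,\qquad y_k\in(X^{n-1},X^{n-1}),
\end{equation}
and not all $y_k$ vanish, because $n$ is minimal. By \eqref{nat} we also have the following relation, a version of which is used in \cite{EP24}:
\begin{equation}\label{coset}
w_kw_j^*=\rho(w_j^*)\,\eps\,\rho(w_{k-1}),\qquad j<k .
\end{equation}

\begin{lem}\label{system}
For every $o$ there are finitely many $m_k,l_k\in\mA(o)$ such that
\begin{equation}\label{sys}
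\sum_k\rho_o(m_k)\,\eps_o\,\rho_o(l_k)=1 .
\end{equation}
\end{lem}
\begin{proof}
The elements $y\in\mA(o)$ with $\rho(y)\in\spn\rho(\mA(o))\,\eps\,\rho(\mA(o))$ form an algebraic two-sided ideal $J$. Let $j$ be the least index with $y_j\neq0$. Multiplying \eqref{rel} on the right by $w_j^*$ and using \eqref{coset}, we get $y_j\in J$. So $J$ contains a non-zero spectral projection of $y_j^*y_j$. This projection is an intertwiner, hence $1\in J$ by \eqref{full}.
\end{proof}

We call $(m_k,l_k)$ a \emph{system at $o$}. Let $p:o\to e$ be an exit, $U:=X_p$, and let $(m'_k,l'_k)$ be a system at $e$. We have $\rho_o=\ad U^*$ on $\mA(o)$ and $\rho_e=\ad U$ on $\mA(e)$. So Lemma \ref{stat} turns the two relations \eqref{sys} into
\begin{equation}\label{tau}
\sum_km_k\,\tau\, l_k=1=\sum_km'_k\,\tau\, l'_k,\qquad \tau:=U\eps_oU^*=U^*\eps_eU .
\end{equation}

These relations yield a partial trace, normalized like the traces of \cite{JSV96} by its value on the braiding. Below, normal means $\sigma$-weakly continuous, and $\bar T(x):=T(x^*)^*$.

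\begin{prop}\label{trace}
Let $o\perp e$, $B:=\mA(e^\perp)$, $\rho:=\rho_o^e$ and $\eps:=\eps_o$. There is a unique normal linear map $T=T_o^e:B\to\mB(\mH)$ such that
\begin{equation}\label{bimod}
T(\rho(y)\,x\,\rho(z))=y\,T(x)\,z\quad(x,y,z\in B),\qquad T(\eps^*)=1 .
\end{equation}
It has the following properties.
\begin{itemize}
\item[(i)] $T(B)\subseteq B$. If $o\subseteq a$, the restriction $T_o$ of $T_o^e$ to $\mA(a)$ is the same for all $e\perp a$ and maps $\mA(a)$ into itself.
\item[(ii)] If $b:o\to a$ lies in $e^\perp$, then $T_o^e=\alpha_\lambda^{-1}\circ T_{\lambda a}^{\lambda e}\circ\alpha_\lambda\circ\ad X_b(\lambda)$.
\item[(iii)] $T(\eps\rho(x)\eps^*)=\rho(T(x))$ for $x\in B$.
\item[(iv)] For any system at $o$ and any $x\in B$,
\begin{equation}\label{basis}
x=\sum_km_k\,\rho T(l_kx)=\sum_k\rho T(xm_k)\,l_k .
\end{equation}
\item[(v)] In the notation of \eqref{tau},
\[
\bar T_o^e(x)=\sum_km'_k\,UxU^*\,l'_k,\qquad \bar T_e^o(x)=\sum_km_k\,U^*xU\,l_k .
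\]
\end{itemize}
\end{prop}
\begin{proof}
By causality and \eqref{tau}, the formulas in $(v)$ define normal maps satisfying \eqref{bimod}, for the pairs $(o,e)$ and $(e,o)$ respectively. This proves existence, and $(v)$ will follow from uniqueness.

For $a\perp e$ take a path $q:o\to a$ lying in $e^\perp$ and put
\[
L_a:=\spn\mA(a)X_q\,\rho(B)=\spn\mA(a)\,\rho_a^e(B)X_q .
\]
This does not depend on $q$, since the holonomy is localized. Let $V$ be the transporter along an exit $a\to c$ lying in $e^\perp$. Apply \eqref{tau} to this exit, with systems $(m_k,l_k)$ at $a$ and $(m'_k,l'_k)$ at $c$. Here $\tau=\rho_a^e(V)V^*$. For $y\in\mA(c)$ and $x\in\mA(a)$, the rules \eqref{rules} give
\begin{align}
yV&=\sum_km_k\,y\,\tau\,l_kV=\sum_km_k\,\rho_a^e(yVl_k),\label{one}\\
x&=\sum_kl_k'^*\,x\,\tau^*m_k'^*=\sum_kl_k'^*V\,\rho_a^e(xV^*m_k'^*).\label{two}
\end{align}
Hence $L_a=L_c$. If $a'\subseteq a$, there is also an exit $a'\to c$ lying in $e^\perp$, so $L_{a'}=L_a$. By \textbf{P1}, all the $L_a$ coincide with one space $L\subseteq B$. It contains $1$ and is stable under left multiplication by every $\mA(a)$, $a\perp e$. So $L$ is $\sigma$-weakly dense in $B$.

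From now on take $a=o$ in \eqref{one} and \eqref{two}. As $yV=\rho(yV)\eps^*$, the space $L=L_c$ is contained in $\spn\rho(B)\eps^*\rho(B)$. This proves uniqueness, and also $T(B)\subseteq B$.

$(i)$ If $e\subseteq e'\perp a$, uniqueness shows that $T_o^e$ extends $T_o^{e'}$. So \textbf{P1} gives the independence of $e$, and then $T_o(\mA(a))\subseteq\mA(a)$ by \eqref{cap}.

$(ii)$ The right-hand side satisfies \eqref{bimod}, by Lemma \ref{morph}$(ii)$ and \eqref{epscov}.

$(iii)$ Both sides are normal $\rho(B)$-bimodule maps, since $\eps$ commutes with $\rho^2(B)$. They agree at $x=\eps^*$, because $\eps\rho(\eps^*)\eps^*=\rho(\eps^*)\eps^*\rho(\eps)$ by the braid relation.

$(iv)$ We have $T(V)=V$, so $T(l_kyV)=yVl_k$. Thus \eqref{one} is the first equality of \eqref{basis} for $x=yV$. It extends to $L_c$, and then to $B$. In the same way \eqref{two} gives
\[
x=\sum_kl_k'^*V\,\rho\bar T(V^*m_k'^*x)
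\]
for $x\in\mA(o)$, hence on $L_o$ and on $B$. Taking $x=z^*$, we see that $T(zB)=0$ implies $z=0$. For $z:=x-\sum_k\rho T(xm_k)l_k$, the first equality of \eqref{basis} gives $T(zB)=0$. This proves the second.
\end{proof}

\subsection{Positivity}

The map $T$ need not be positive: for a Fermi charge, $T(1)=-1$. We first correct it on each algebra separately, by an operator-valued form of the polar decomposition of a normal functional. The proof rests on $\mathrm C^*$-convexity (cf.\ \cite{Mag00}), and its last step is Watatani's symmetrization of a quasi-basis \cite{Wat90}.

\begin{lem}\label{polar}
Let $\rho$ be a normal, injective, unital endomorphism of a von Neumann algebra $N$. Let $T:N\to N$ be a normal linear map satisfying the first relation of \eqref{bimod}, and \eqref{basis} for some $m_k,l_k\in N$. Then there is a unique unitary $\theta\in N$ such that $\phi:=T(\theta\,\cdot\,)$ is positive. Moreover:
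\begin{itemize}
\item[(i)] $\theta$ commutes with $\rho(N)$, and $d:=T(\theta)$ is central in $N$;
\item[(ii)] $\re T(v)\le d$ for every contraction $v\in N$, with equality only for $v=\theta$;
\item[(iii)] there are finitely many $u_k\in N$ such that, for $x\in N$ and $z\in\rho(N)'$,
\[
x=\sum_ku_k\,\rho\phi(u_k^*x),\qquad \sum_km_k\,z\,\theta^*l_k=\sum_ku_k\,z\,u_k^* .
\]
\end{itemize}
\end{lem}
\begin{proof}
The set $S:=\{\re T(v):\|v\|\le1\}$ is $\sigma$-weakly compact. If $h_i=\re T(v_i)\in S$ and $\sum_i y_i^*y_i=1$, then $\sum_i y_i^*h_iy_i\in S$, because $\sum_i\rho(y_i)^*v_i\rho(y_i)$ is a contraction.

We claim that $S$ has a greatest element. Given $h\in S$ and $\eta>0$, let $f_j$, $j\in\mathbb Z$, be the spectral projection of $h$ for $[j\eta,\infty)$, and let $c_j$ be its central support. The central element $z_h:=\sum_jj\eta\,(c_j-c_{j+1})$ satisfies $h\le z_h+\eta$. By comparison theory, $c_j-c_{j+1}$ is a sum of projections $y_i^*y_i$ with $y_iy_i^*\le f_j$. Summing $y_i^*hy_i$ over all these partial isometries and all $j$, we get $h'\in S$ with $h'\ge z_h$. Given finitely many elements $h$, choose a central partition of unity on each part of which one of the $z_h$ is the largest, and glue the corresponding $h'$. The result is an element of $S$ dominating each $h-\eta$. By compactness $S$ has a greatest element $d$. It is central, since $S$ is invariant under inner automorphisms.

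Let $\theta$ be any contraction with $\re T(\theta)=d$, and let $\omega$ be a normal state. The functional $\psi:=\omega\circ T$ has norm $\omega(d)$, so $\psi(\theta)=\|\psi\|$. Write $\psi=\langle\xi',\pi(\cdot)\xi\rangle$ in a representation $\pi$, with $\|\xi\|^2=\|\xi'\|^2=\|\psi\|$. Then $\pi(\theta)\xi=\xi'$ and $\pi(\theta^*)\xi'=\xi$. Since $\omega$ is arbitrary, $T(\theta)=d$, the map $T(\theta\,\cdot\,)$ is positive, and
\[
T((1-\theta\theta^*)x)=0=T(x(1-\theta^*\theta)),\qquad x\in N.
\]
So $\theta$ is unitary by \eqref{basis}. The contractions with $\re T(\theta)=d$ thus form a convex set of unitaries, which must be a single point. This set is invariant under $\ad\rho(u)$ for every unitary $u\in N$. This proves $(i)$ and $(ii)$. If $\theta'$ is unitary and $T(\theta'\,\cdot\,)$ is positive, then $\re T(v)=\re T(\theta'\,\theta'^*v)\le T(\theta')$ for all contractions $v$. So $\theta'=\theta$.

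For $(iii)$ put $h_k:=\theta^*l_k$, so that $x=\sum_k m_k\rho\phi(h_kx)$. The matrix $\Gamma_{jk}:=\phi(h_jh_k^*)$ is positive, because $\phi$ is a positive bimodule map. Expanding $h_j^*$ and taking adjoints gives $h_j=\sum_k\rho(\Gamma_{jk})m_k^*$. Both formulas now follow, with $u_k:=\sum_jm_j\rho((\Gamma^{1/2})_{jk})$.
\end{proof}

The next proposition is the central step. It says that the phases obtained on the various algebras agree.

\begin{prop}\label{phase}
There are a unitary $\theta\in(X,X)$ and a number $0<d\le n-1$ such that the maps $\phi_o^e:=T_o^e(\theta_o\,\cdot\,)$ are positive for all $o\perp e$, and
\begin{equation}\label{values}
\phi_o^e(1)=d=\sum_km_k\theta_o^*l_k,\qquad \phi_o^e(\eps_o)=\theta_o^*
\end{equation}
for any system $(m_k,l_k)$ at $o$.
\end{prop}
\begin{proof}
For each $a\in K$, let $\theta_a,d_a$ be given by Lemma \ref{polar} for $(\mA(a),\rho_a,T_a)$. Fix $o\perp e$, and let $\Theta,D$ be given by that lemma for $(\mA(e^\perp),\rho_o^e,T_o^e)$. We use the notation of \eqref{tau}.

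\smallskip\noindent
\emph{Step 1: duality.} The unitary $\Theta$ commutes with $U^*\mA(e^\perp)U$. By relative Haag duality, $\theta':=U\Theta U^*\in\mA(e)$. If $x\in\mA(e)$ is positive, then $U^*xU$ commutes with $\rho_o^e(\mA(e^\perp))$. So Proposition \ref{trace}$(v)$ and Lemma \ref{polar}$(iii)$ give
\[
T_e(\theta'x)^*=\bar T_e(x\theta'^*)=\sum_km_k\,(U^*xU)\,\Theta^*l_k\ \ge\ 0 .
\]
Hence $\theta'=\theta_e$, and therefore
\begin{equation}\label{D}
D=\bar T_o^e(\Theta^*)=\sum_km'_k\,\theta_e^*\,l'_k .
\end{equation}
Thus $D$ belongs to both $\mA(e)$ and $\mA(e^\perp)$, so it is central in $\mA(e)$.

Proposition \ref{trace}$(iii)$ and Lemma \ref{polar}$(ii)$ give $\rho_e(d_e)\le d_e$ and $U^*DU=\rho_o^e(D)\le D$. The latter inequality means $D\le UDU^*=\rho_e(D)$. So $f:=D-d_e$ is a self-adjoint central element of $\mA(e)$ with
\begin{equation}\label{sub}
f\le\rho_e(f).
\end{equation}

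\smallskip\noindent
\emph{Step 2: $f\le0$.} We work in $\mA(e)$ and omit the subscript $e$. Put
\[
\Delta:=\eps\rho(\theta)\eps^*-\theta,\qquad g:=\bar T(\Delta^*\eps)=\theta^*-\bar T(\theta^*\eps).
\]
Since $\theta$ commutes with the range of $\rho$, equations \eqref{D} and \eqref{sys} yield
\[
\sum_km'_k\,g\,l'_k=D-\bar T(\theta^*)=f .
\]
On the other hand $g=\phi(\Delta^*\eps\theta)$. By the Schwarz inequality and Proposition \ref{trace}$(iii)$,
\[
gg^*\le\|d\|\,\phi(\Delta^*\Delta)=2\|d\|\,(d-\rho(d)).
\]
It follows that $f^2=ff^*\le C_0\sum_km'_k(d-\rho(d))m_k'^*$ for some constant $C_0$.

The operator $h:=\sum_km'_km_k'^*$ is invertible, because the row $(m'_k)$ has a right inverse by \eqref{tau}. So
\[
Q(x):=h^{-1/2}\sum_km'_k\,\rho(x)\,m_k'^*\;h^{-1/2}
\]
is a positive unital map of $\mA(e)$. As $f$ and $d$ are central, \eqref{sub} and the last estimate give
\[
f\le Q(f),\qquad f^2\le C\,(d-Q(d)),\qquad C:=C_0\|h\| .
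\]
For $\eta>0$ we have $2f\le\eta+f^2/\eta$. Hence, for all $j\ge0$,
\[
2f\le2Q^j(f)\le\eta+C\eta^{-1}\big(Q^j(d)-Q^{j+1}(d)\big).
\]
Averaging over $0\le j<J$ gives $2f\le\eta+C\|d\|/(J\eta)$. Letting $J\to\infty$ and then $\eta\to0$, we obtain $f\le0$.

\smallskip\noindent
\emph{Step 3: the phases agree.} By Lemma \ref{polar}$(ii)$ and Step 2,
\[
d_o=T_o^e(\theta_o)\le D\le d_e .
\]
Exchanging the roles of $o$ and $e$ gives $d_e\le d_o$. So equality holds throughout, and $\theta_o=\Theta$ by Lemma \ref{polar}$(ii)$. Thus $\phi_o^e$ is positive on all of $\mA(e^\perp)$.

If $o\subseteq a\perp e$, then $d_o=d_e=d_a$. By \textbf{P1} and \eqref{cap}, the $d_o$ all equal one scalar $d$, and $d>0$ because $T\neq0$. Equation \eqref{D}, valid for any $e$ and any system at $e$, now gives the first part of \eqref{values}.

Let $b:o\to a$ lie in $e^\perp$, and put $W:=X_b(\lambda)$. By Proposition \ref{trace}$(ii)$, the map $T_o^e(W^*\alpha_\lambda^{-1}(\theta_{\lambda a})W\,\cdot\,)$ is positive. By uniqueness of the phase, $W^*\alpha_\lambda^{-1}(\theta_{\lambda a})W=\theta_o$. So $\theta\in(X,X)$. Then \eqref{nat} gives $\theta_o\eps_o^*=\eps_o^*\rho_o(\theta_o)$, whence $\phi_o^e(\eps_o^*)=\theta_o$.

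\smallskip\noindent
\emph{Step 4: the bound.} In \eqref{rel} choose $j$ with $\|y_j\|$ maximal. Multiplying by $w_j^*$ and applying $\phi=\phi_o^e$, we get
\[
d\,y_j=-\sum_{k\neq j}y_k\,\phi(w_kw_j^*).
\]
Each $\phi(w_kw_j^*)$ with $k\neq j$ is unitary, by \eqref{coset}, its adjoint and \eqref{values}. Hence $d\le n-1$.
\end{proof}

\subsection{Statistics and conjugation}

A \emph{conjugate} of $X$ is a covariant cocycle $\bar X$ with arrows $r\in(I,\bar X\otimes X)$ and $\bar r\in(I,X\otimes\bar X)$ solving the conjugate equations. If $\bar\rho$ denotes the morphisms of $\bar X$, these read
\begin{equation}\label{ceq}
\bar r_o^*\,\rho_o(r_o)=1,\qquad r_o^*\,\bar\rho_o(\bar r_o)=1 .
\end{equation}
The \emph{dimension} $d(X)$ is the infimum of $\|r\|\,\|\bar r\|$ over all solutions \cite{LR97}.

Since $\theta$ is an intertwiner, the maps $\phi_o^e$ satisfy the first relation of \eqref{bimod} and Proposition \ref{trace}$(i)$, $(ii)$. We write $\phi_o$ for their restrictions to $\mA(a)$, $a\supseteq o$.

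\begin{prop}\label{conj}
$X$ has a conjugate, with $r^*r=\bar r^*\bar r=d$ and $r_o^*\bar\rho_o(x)r_o=\phi_o(x)$ for $x\in\mA(o)$.
\end{prop}
\begin{proof}
For $o\subseteq a$, call $s\in\mA(a)$ a \emph{frame at $o$} for $\mA(a)$ if
\begin{equation}\label{frame}
\phi_o(ss^*)=1,\qquad x=s^*\rho_o\phi_o(sx)\quad(x\in\mA(a)).
\end{equation}
If $s,s'$ are frames, then $y:=\phi_o(s's^*)$ is the unique element of $\mA(a)$ with $s'=\rho_o(y)s$. It is unitary: $yy^*=\phi_o(s's'^*)=1$, and exchanging $s$ and $s'$ gives $y^*y=1$.

We first find a frame $\bar r_o$ at $o$ for $\mA(o)$. Suppose that $\mA(o)$ is properly infinite, and take the $u_k$ of Lemma \ref{polar}$(iii)$. The matrix $P_{jk}:=\phi_o(u_j^*u_k)$ is a projection. It fixes the column $(d^{-1/2}\phi_o(u_k^*))_k$, which is an isometry. So $1\precsim P$, while $P\precsim1$ by proper infiniteness. Hence there is a column $\xi$ over $\mA(o)$ with $\xi^*\xi=1$ and $\xi\xi^*=P$. Then $\bar r_o:=\sum_k\rho_o(\xi_k^*)u_k^*$ is a frame.

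If $\mA(o)$ is not properly infinite, the Borchers property gives $o'\subseteq o$ with $\mA(o')=\bC1$. A system at $o'$ consists of scalars. By \eqref{basis}, $\rho_{o'}$ maps $\mA(o)$ onto itself, and hence so does $\rho_o$. Then $\bar r_o:=d^{-1/2}1$ is a frame.

In both cases \eqref{basis} shows that $\bar r_o$ is a frame at $o$ for every $\mA(a)$ with $a\supseteq o$.

\smallskip

Let $b:o\to a$. By the covariance of $\rho$ and $\phi$, the operator $X_b(\lambda)^*\alpha_\lambda^{-1}(\bar r_{\lambda a})$ is a frame at $o$ for $\mA(|b|)$. So there is a unique unitary $\bar X_b(\lambda)\in\mA(|b|)$ with
\begin{equation}\label{barX}
X_b(\lambda)\,\rho_o(\bar X_b(\lambda))\,\bar r_o=\alpha_\lambda^{-1}(\bar r_{\lambda a}).
\end{equation}
Take $Y=\bar X$ in \eqref{prod}, multiply on the right by $\bar r_o$, and use \eqref{barX} twice. We find that $\alpha_\lambda^{-1}(\bar X_{\lambda\partial_0c}(\mu))\bar X_{\partial_2c}(\lambda)$ solves the equation defining $\bar X_{\partial_1c}(\mu\lambda)$. By uniqueness in $\mA(|c|)$, $\bar X$ is a covariant cocycle. Equation \eqref{barX} now says that $\bar r\in(I,X\otimes\bar X)$.

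To identify $\bar\rho$, fix $e$ and put $\psi_o(x):=\phi_o^e(\bar r_ox\bar r_o^*)$ for $o\perp e$ and $x\in\mA(e^\perp)$. By \eqref{barX}, $\psi_c=\ad\bar X_q\circ\psi_o$ for every path $q:o\to c$ lying in $e^\perp$. Given $o\subseteq a\perp e$, choose for $q$ an exit with $c\perp a$. For $x\in\mA(a)$ we have $\psi_c(x)=\phi_c^e(\rho_c(x)\bar r_c\bar r_c^*)=x$. Therefore
\[
\bar\rho_o(x)=\bar X_q^*x\bar X_q=\phi_o(\bar r_ox\bar r_o^*),\qquad x\in\mA(a).
\]

Define $r_o:=\phi_o(\bar r_o)$. From \eqref{frame} we get
\begin{equation}\label{rr}
\bar r_o^*\rho_o(r_o)=1,\qquad \bar\rho_o(x)\,r_o=\phi_o(\bar r_ox),\qquad r_o^*\,\phi_o(\bar r_ox)=\phi_o(x).
\end{equation}
For $b:o\to a$ and $W:=X_b(\lambda)$, it follows that
\[
\bar X_b(\lambda)\bar\rho_o(W)r_o=\phi_o\big(\rho_o(\bar X_b(\lambda))\bar r_oW\big)=\phi_o\big(W^*\alpha_\lambda^{-1}(\bar r_{\lambda a})W\big)=\alpha_\lambda^{-1}(r_{\lambda a}).
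\]
So $r\in(I,\bar X\otimes X)$. The first equation of \eqref{ceq} is contained in \eqref{rr}. The second is the last relation of \eqref{rr} for $x=\bar r_o\bar r_o^*$. The same relations give $r_o^*\bar\rho_o(x)r_o=\phi_o(x)$, and so $r^*r=d$. Finally, by \eqref{basis}, the adjoint of \eqref{frame}, and \eqref{values},
\[
\bar r_o^*\bar r_o=\sum_km_k\,\rho_o\phi_o(\theta_o^*l_k\bar r_o^*)\,\bar r_o=\sum_km_k\theta_o^*l_k=d .\qedhere
\]
\end{proof}

By a \emph{left inverse} of $X$ we mean a positive, normalized one in the sense of \cite{CRV24}. This is a family of linear maps $\Phi_{Z,Y}:(X\otimes Z,X\otimes Y)\to(Z,Y)$, positive for $Z=Y$, such that $\Phi_{I,I}(1_X)=1$ and
\[
\Phi(t\otimes1)=\Phi(t)\otimes1,\qquad \Phi\big((1_X\otimes t')\,t\,(1_X\otimes t'')\big)=t'\,\Phi(t)\,t'' .
\]
It is \emph{standard} if $\Phi_{X,X}(\eps)^2$ is a strictly positive scalar. To include braid statistics, we say that $X$ has \emph{finite statistics} if $\Phi_{X,X}(\eps)$ is invertible for some left inverse. We can now state our main result.

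\begin{thm}\label{main}
Let $K$ satisfy \textbf{P1} and \textbf{P2}, and let $\mA_K$ be a net as in \S\ref{net}. Let $X$ be a covariant 1-cocycle with localized holonomy, which is no restriction under $(*)$. The following are equivalent.
\begin{itemize}
\item[(a)] $X$ has a conjugate in $Z^1_c(\mA_K)$.
\item[(b)] $X$ has finite statistics.
\item[(c)] For some $o$, the inclusion $\rho_o(\mA(o))\subseteq\mA(o)$ has finite index in the sense of \cite{PP86}: there are $\kappa>0$ and a conditional expectation $E$ onto $\rho_o(\mA(o))$ with $E(x)\ge\kappa x$ for all $x\ge0$.
\item[(d)] $\dim(X^n,X^n)<n!$ for some $n$.
\item[(e)] $X$ satisfies an exchange identity of some degree $n$.
\end{itemize}
If (d) or (e) holds for a given $n$, then $d(X)\le n-1$, and (c) holds for every $o$ with $\kappa=(n-1)^{-2}$. Moreover $X$ has a left inverse for which $\Phi_{X,X}(\eps)$ is a non-zero multiple of a unitary. This left inverse is standard if $\eps=\eps^*$.
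\end{thm}
\begin{proof}
$(d)\Rightarrow(e)$ is trivial, and $(e)\Rightarrow(a)$ with $d(X)\le d\le n-1$ follows from Propositions \ref{phase} and \ref{conj}.

$(e)\Rightarrow(b)$. The solution of Proposition \ref{conj} defines the left inverse
\[
\Phi_{Z,Y}(t):=d^{-1}(r^*\otimes1_Y)(1_{\bar X}\otimes t)(r\otimes1_Z).
\]
It satisfies $\Phi(t)_o=d^{-1}\phi_o(t_o)$, so $\Phi_{X,X}(\eps)=d^{-1}\theta^*$. If $\eps=\eps^*$, then $\theta=\theta^*$, and the square of this operator is $d^{-2}$.

The remaining implications are variants of standard estimates \cite{DHR71,Lon89,LR97}.

$(a)\Rightarrow(c)$. Fix any $o$ and omit it from the notation. The map $E(x):=\|r\|^{-2}\rho(r^*\bar\rho(x)r)$ is a conditional expectation. Since $\bar r^*\rho\bar\rho(x)\rho(r)=x$ and $\bar r\bar r^*\le\|\bar r\|^2$, we have $E(x^*x)\ge(\|r\|\,\|\bar r\|)^{-2}x^*x$. This also gives the stated value of $\kappa$.

$(c)\Rightarrow(d)$. Put $\psi:=\rho_o^{-1}\circ E$, so that $\rho_o^n\psi^n(x)\ge\kappa^nx$ for $x\ge0$. Let $f\in(X^n,X^n)$ be a non-zero projection. Transport along an exit $o\to e$ turns the homomorphism $x\mapsto\rho_o^n(x)f_o$ of $\mA(o)$ into $x\mapsto xf_e$, which is injective by \eqref{full}. So $\rho_o^n(\psi^n(f_o))f_o\ge\kappa^nf_o$ implies $\psi^n(f_o)\ge\kappa^n$. Hence $(X^n,X^n)$ contains at most $\kappa^{-n}$ mutually orthogonal non-zero projections. Its dimension is then at most $\kappa^{-2n}$, which is less than $n!$ for large $n$.

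$(b)\Rightarrow(d)$. Put $\Lambda:=\Phi_{X,X}(\eps)$ and $\kappa:=\|\Lambda^{-1}\|^{-2}$. For $t\in(X^n,X^n)$, equation \eqref{nat} gives
\[
\Phi\big(w_n(t\otimes1_X)\big)=t\,(\Lambda\otimes1)\,w_{n-1}.
\]
By the Schwarz inequality, $\|\Phi(t^*t)\|\ge\kappa\|t\|^2$. Iterating, the state $\Phi^n$ of $(X^n,X^n)$ is at least $\kappa^n$ on every non-zero projection. We conclude as before.
\end{proof}

Under \textbf{K1}--\textbf{K7}, the implication $(b)\Rightarrow(a)$, together with the last part of the theorem applied to $\bar X$, recovers the main theorem of \cite{CRV24}. We also obtain the DHR classification of statistics, without assuming that left inverses exist.

\begin{cor}\label{tri}
Assume \textbf{P1} and $(*)$, and let $X$ be an irreducible covariant 1-cocycle. Either every Young diagram occurs in its statistics and $X$ has no conjugate, or $X$ has a conjugate and is para-Bose or para-Fermi of a finite order $d$.
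\end{cor}
\begin{proof}
If every diagram occurs, $(e)$ fails, and hence so does $(a)$. Otherwise Theorem \ref{main} provides a conjugate and a faithful left inverse with $\Phi_{X,X}(\eps)=\pm d^{-1}$. The algebraic computation of \cite{DHR71} then shows that $d$ is an integer, and that the diagrams which occur are exactly those with at most $d$ rows, respectively columns.
\end{proof}

\begin{cor}\label{circle}
Let $\mA$ be an irreducible, local, M\"obius covariant net on $S^1$, and let $\pi$ be a locally normal representation, all Hilbert spaces being separable. If the self-intertwiners of the $n$-th fusion power of $\pi$ form a space of dimension less than $n!$, then $\pi$ has index at most $(n-1)^2$.
\end{cor}
\begin{proof}
We use standard facts on such nets, for which see \cite{FRS92,GL96}. Take the second poset of \S\ref{examples}, with $\mP$ trivial. Haag duality and inner continuity give relative Haag duality. Unless the net is trivial, its local algebras are type III factors, which gives the Borchers property.

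Choose unitaries $W_o:\mH_\pi\to\mH$ intertwining $\pi$ with the vacuum representation on the interval complementary to $o$. Then $X_b:=W_{\partial_0b}W_{\partial_1b}^*$ is a cocycle with trivial holonomy. Its morphism $\rho_o=\ad W_o\circ\pi$ is a DHR endomorphism equivalent to $\pi$, and $\eps_o$ is its statistics operator. The $\eps(s)$ are self-intertwiners of the $n$-th power of this endomorphism, so they are linearly dependent. Theorem \ref{main} applies.
\end{proof}

\section{A model showing optimality}
\label{model}

\begin{thm}\label{sharp}
There is an irreducible, Haag dual net satisfying all the hypotheses of \cite{CRV24}, with trivial symmetry group, which has the following cocycles.
\begin{itemize}
\item[(i)] For each $n\ge2$, an irreducible $X$ with $\dim(X^n,X^n)=n!-1$ and $d(X)=n-1$.
\item[(ii)] An irreducible $X$ with $\dim(X^n,X^n)=n!$ for all $n$, which has neither a conjugate nor a left inverse.
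\end{itemize}
\end{thm}
\begin{proof}
\emph{The poset.} Give $\Omega:=\{0,1\}^{\mathbb N}$ the uniform product measure. Let $K$ consist of the non-empty clopen sets of measure less than $1/2$, with $\perp$ meaning disjointness and $\subset$ proper inclusion. Each element of $K$ can be shrunk and enlarged, its complement is covered by elements of $K$, and no two elements cover $\Omega$. This gives \textbf{K1}--\textbf{K5}.

Any finitely many elements of $K$ can be shrunk so that their union belongs to $K$. This proves that $K$ and each $o^\perp$ are connected, which is \textbf{K6}. Given a loop, shrink its vertices in this way and replace each support by the union of its two new faces. The new loop is freely homotopic to the old one and is supported in one element of $K$. This gives \textbf{K7}.

\smallskip\noindent
\emph{The net.} Let $G$ be the free group on countably many generators, and let $R(G)$ be the $\mathrm{II}_1$ factor generated by its right regular representation. For a non-empty clopen set $S$, let $C(S)$ be the countable group of locally constant maps $f:S\to G$. For $x\in S$, let $C_x(S)$ be the subgroup where $f(x)=1$. Let $N(S)$ be the commutant of the left action of $G$ on $\ell^2(C(S))$. In the coordinates $(f(x),f(x)^{-1}f)$,
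\[
N(S)=R(G)\,\bar\otimes\,\mB(\ell^2(C_x(S))).
\]
So $N(S)$ is a $\mathrm{II}_\infty$ factor. It is generated by the right translations by $C(S)$ and by the bounded functions of $f(x)^{-1}f(y)$, for $x,y\in S$. In particular it is generated by its subalgebras $N(a)$ with $a\in K$, $a\subseteq S$.

Let $\pi$ be a unitary representation of $G$ on a separable space $\mV\neq0$. Let $\mH_\pi$ be the space of functions $\xi:C(\Omega)\to\mV$ with $\xi(gf)=\pi(g)\xi(f)$ that are square summable modulo $G$. For $S\neq\Omega$, the algebra $N(S)$ acts normally on $\mH_\pi$ through the variable $f|_S$, compatibly with inclusions. Restriction identifies $\mH_\pi$ with $\ell^2(C_x(\Omega))\otimes\mV$. Evaluating the above generators shows that the $N(a)$, $a\in K$, together generate
\begin{equation}\label{gen}
\mB(\ell^2(C_x(\Omega)))\,\bar\otimes\,\pi(G)'' .
\end{equation}

Let $\mH$ correspond to the trivial representation, and let $\mA(S)$ be the image of $N(S)$ on $\mH$. The net is irreducible by \eqref{gen}. For $x\in o$ and $z\notin o$ we have
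\[
\mH=\ell^2(C_x(o))\otimes\ell^2(G)\otimes\ell^2(C_z(\Omega\setminus o)),
\]
the middle variable being $f(z)^{-1}f(x)$. Here $\mA(o)=\mB\,\bar\otimes\,R(G)\otimes1$ and $\mA(o^\perp)=\mA(\Omega\setminus o)=1\otimes R(G)'\,\bar\otimes\,\mB$, where $\mB$ stands for all bounded operators on the relevant factor. This is Haag duality. If $o\subset a$, a non-zero projection of $\mA(o)$ commutes with the properly infinite algebra $\mA(a\setminus o)$. It is therefore infinite in the factor $\mA(a)$, hence equivalent to $1$ there. This is the Borchers property.

\smallskip\noindent
\emph{The cocycles.} By Fell's absorption principle there are $G$-equivariant unitaries $v_o:\mV\otimes\ell^2(C(o))\to\ell^2(C(o))$. Acting on the variable $f|_o$, they define unitaries $W_o:\mH_\pi\to\mH$ which intertwine the actions of $N(\Omega\setminus o)$. So $X^\pi_b:=W_{\partial_0b}W_{\partial_1b}^*$ is a cocycle, with $\rho_o(y)=v_o(1\otimes y)v_o^*$. It follows that $X^\pi\otimes X^{\pi'}$ is the cocycle defined by $\pi\otimes\pi'$ and the unitaries $v_o(1\otimes v'_o)$.

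For $t\in(X^\pi,X^{\pi'})$, the operator $W_o'^*t_oW_o$ is independent of $o$, so it intertwines all the $N(a)$. Conversely, every operator intertwining all the $N(a)$ arises in this way, by duality. By \eqref{gen}, applied to $\pi\oplus\pi'$, these operators are exactly the intertwiners from $\pi$ to $\pi'$. Hence $\pi\mapsto X^\pi$ is a full and faithful tensor $*$-functor.

Choose $\pi$ with $\pi(G)$ strongly dense in the unitary group of $\mV$, and put $X:=X^\pi$. By Schur--Weyl duality, $(X^n,X^n)$ is the span of the permutations of $\mV^{\otimes n}$. If $\dim\mV=n-1$, only the sign representation is missing, so this span has dimension $n!-1$. In that case $X^{\bar\pi}$ is a conjugate, and $d(X)=\dim\mV$ because the functor is full. This proves $(i)$.

If $\dim\mV=\infty$, then $\dim(X^n,X^n)=n!$ for all $n$, and $X$ has no conjugate by Theorem \ref{main}. Split $\mV$ into three infinite dimensional summands $\mV_1,\mV_2,\mV_3$. We may assume that $\pi(G)$ contains unitaries mapping $\mV_1$ onto $\mV_2$, onto $\mV_3$ and onto $\mV_2\oplus\mV_3$. Then $\mB(\mV)$ has no $\ad\pi(G)$-invariant state, since such a state would give $\mV_1$ both the weights $1/3$ and $2/3$.

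Suppose that $\Phi$ is a left inverse of $X$, and let $Z$ be the cocycle of the left regular representation, so that $(Z,Z)=R(G)$. For $y\in\mB(\mV)$ put
\[
\hat y:=\sum_{h\in G}\pi(h)y\pi(h)^*\otimes P_h\ \in\ (X\otimes Z,X\otimes Z),
\]
where $P_h$ projects onto $\delta_h\in\ell^2(G)$. Replacing $y$ by $\pi(g)y\pi(g)^*$ conjugates $\hat y$ by $1\otimes R_g$, where $R_g\delta_h=\delta_{hg^{-1}}$. Composing $y\mapsto\Phi_{Z,Z}(\hat y)$ with the trace of $R(G)$ thus gives an invariant state. This contradiction proves $(ii)$.
\end{proof}

\section{Conclusions and outlooks}
\label{concl}

The existence of an anticharge is decided by the exchange operators alone. Either the $n!$ operators $\eps(s)$ are linearly independent for every $n$, or the charge has a covariant conjugate, with dimension smaller than the first degree in which a relation appears. The standard left inverse required in \cite{CRV24} is a consequence of such a relation. Theorem \ref{sharp} shows that the numerical bounds cannot be improved under the hypotheses of that paper.

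\medskip

Some questions remain. We have kept the connectedness of causal complements, and we do not claim that \textbf{P2} is necessary. When $(*)$ fails, we have treated only cocycles with localized holonomy, and we have not shown that this property passes to the conjugate for every poset satisfying \textbf{P1} and \textbf{P2}. For hypercones, Corollary \ref{tri} settles the possible statistics of the covariant cocycles. It does not settle their relation with the charge classes of \cite{BR14}, which involves time translations and the energy.

\end{document}
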